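\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\pt}{{\star}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\defd}{\mathrel{:\equiv}}
\newcommand{\ptrunc}[1]{\lVert#1\rVert_{-1}}
\newcommand{\strunc}[1]{\lVert#1\rVert_{0}}
\DeclareMathOperator{\Covering}{Covering}
\DeclareMathOperator{\Subgroup}{Subgroup}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\EqRel}{EqRel}
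\DeclareMathOperator{\isConn}{isConn}
\DeclareMathOperator{\isSurj}{isSurj}
\DeclareMathOperator{\fib}{fib}

\title{Covering types as quotients of path types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \emph{Galois correspondence} matches the pointed connected coverings of a
  space with the subgroups of its fundamental group. Its existing proofs in
  homotopy type theory rely either on deloopings of groups or on lifting
  theorems for coverings. We give a short proof which needs neither. A pointed
  connected covering of~$A$ amounts to a quotient of the path type $\pt=x$ for
  each $x:A$, and thus to an equivalence relation on each of these types. Path
  induction turns such a family of relations into a predicate on loops, and
  turns the axioms of equivalence relations into those of subgroups. As
  applications, we recover the order on coverings and the lifting criterion.
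\end{abstract}

\section{Introduction}
Covering spaces let one pass back and forth between topology and group theory.
The dictionary is the \emph{Galois correspondence}: a well-behaved pointed space
has exactly one pointed connected covering for each subgroup of its fundamental
group~\cite[Theorem 1.38]{hatcher}. In homotopy type theory~\cite{hottbook},
where coverings were first studied by Hou (Favonia) and Harper~\cite{hh}, this
becomes an equivalence of types $\Subgroup(\pi_1A)\simeq\Covering(A)$.

The proofs we know of are of two kinds. Those of the first kind represent groups
by their deloopings. This is the approach of Buchholtz, van Doorn and
Rijke~\cite[Theorem 7]{bdr}, and of Mimram and Oleon~\cite{mo}, whose statement
of the theorem we adopt. The latter obtain the covering associated to a
subgroup~$H$ by pulling back $\mathrm BH\to\mathrm B\pi_1A$, and analyze it using
the universal covering, a computation of the fiber of this map, and the long
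exact sequence of homotopy groups. Constantin~\cite[Theorem B]{constantin} has
since obtained a generalization to higher coverings in an $\infty$-topos, from a
theory of actions of higher groups. The second kind of proof, due in type theory
to Wemmenhove, Manea and Portegies~\cite[Theorem 9]{wmp}, follows the topological
argument and is the closest to ours. It realizes each subgroup by a quotient of
the universal covering. Separately, it shows that a covering is determined by its
subgroup, using existence and uniqueness lemmas for lifts. A lift is built from
an arbitrary path, and then shown to be independent of that path.

Here, we obtain the correspondence as a composite of three elementary
equivalences:
\begin{equation}
  \label{chain}
  \Covering(A)
  \ \simeq\ \prod_{x:A}\Quot(\pt=x)
  \ \simeq\ \prod_{x:A}\EqRel(\pt=x)
  \ \simeq\ \Subgroup(\pi_1A).
\end{equation}
In this formula, $\Quot(X)$ is the type of surjections from~$X$ onto a set, and
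$\EqRel(X)$ is the type of equivalence relations on~$X$. The outer equivalences
come from path induction. The middle one is the usual bijection between quotients
and equivalence relations, applied at each point. The argument involves no
delooping, groupoid truncation, exact sequence, universal covering or lifting
theorem. The only pair of constructions that we have to show mutually inverse
concerns a bare type~$X$, with no covering or group in sight.

The contribution is the decomposition~\eqref{chain}; its ingredients are
standard, and we prove them below for completeness. The covering it assigns to a
subgroup is the classical one~\cite[Proposition 1.36]{hatcher}, also used
in~\cite{wmp}. Lemma~\ref{connected} is a case of the extended fundamental
theorem of identity types in the agda-unimath library~\cite{unimath}. For
Proposition~\ref{quot-rel} see~\cite{rijke,unimath}, and for
Lemma~\ref{predicates} see~\cite{escardo}. Proposition~\ref{rel-sub} is the
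counterpart for paths of the description of subgroups as translation-invariant
equivalence relations~\cite[Chapter I, \S4]{bourbaki}.

\paragraph{Plan of the paper.}
Section~\ref{hott} lists the facts about type theory that we use.
Section~\ref{coverings} establishes the first equivalence of~\eqref{chain}, and
Section~\ref{galois} the other two, which completes the proof. Applications are
given in Section~\ref{applications} and perspectives in Section~\ref{future}.

\section{Homotopy type theory}
\label{hott}
We work in the type theory of~\cite{hottbook}, with a univalent universe~$\U$
closed under the usual type formers, propositional and set truncations, and set
quotients. We assume neither excluded middle, nor choice, nor resizing. Function
extensionality is used without mention.

\paragraph{Propositions and sets.}
The types of propositions and of sets in~$\U$ are written $\Prop$ and $\Set$. By
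univalence, $\Prop$ is a set, in which logically equivalent propositions are
equal. The \emph{fiber} of $f:X\to Y$ at~$y$ is
$\fib_fy\defd\Sigma(x:X).(f\,x=y)$, and $f$ is \emph{surjective}, written
$\isSurj(f)$, when $\ptrunc{\fib_fy}$ holds for all~$y$. An injective and
surjective map between sets is an equivalence~\cite[Theorem 4.6.3]{hottbook}.

\paragraph{Paths.}
We write $\alpha\cdot\beta$ for the path~$\alpha$ followed by~$\beta$, and
$\alpha_*$ for transport along~$\alpha$. Path induction is used in the form of a
universal property~\cite[Section 2.15]{hottbook}: for $a:A$ and a family of types
$P\,x\,\alpha$, evaluation at $(a,\refl)$ is an equivalence
\begin{equation}
  \label{J}\tag{J}
  \Pi(x:A).\Pi(\alpha:a=x).P\,x\,\alpha\quad\simeq\quad P\,a\,\refl.
\end{equation}

\paragraph{Dependent sums.}
Products distribute over sums~\cite[Theorem 2.15.7]{hottbook}:
\begin{equation}
  \label{D}\tag{D}
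  \Pi(x:A).\Sigma(y:B\,x).C\,x\,y
  \quad\simeq\quad
  \Sigma(s:\Pi A.B).\Pi(x:A).C\,x\,(s\,x).
\end{equation}
Paths in a sum $\Sigma A.F$ are described by~\cite[Theorem 2.7.2]{hottbook}:
\begin{equation}
  \label{P}\tag{P}
  ((a,u)=(x,v))\quad\simeq\quad\Sigma(\alpha:a=x).(\alpha_*u=v),
\end{equation}
where $\alpha$ is the image of the path under the first projection.

\paragraph{Pointed types.}
Base points are written~$\pt$, and a \emph{pointed map} is a map~$f$ with a path
$f\,\pt=\pt$. We set $\Omega A\defd(\pt=\pt)$ and
$\pi_1A\defd\strunc{\Omega A}$, a group under concatenation. In a set
truncation, $|x|_0=|y|_0$ is equivalent to
$\ptrunc{x=y}$~\cite[Theorem 7.3.12]{hottbook}. A type~$B$ is \emph{connected},
written $\isConn(B)$, when $\strunc B$ is contractible. Given $b:B$, this thus
means that $\ptrunc{b=y}$ holds for all $y:B$.

\paragraph{Set quotients.}
For any type~$X$ and relation $R:X\to X\to\Prop$, there is a set $X/R$ with a
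surjection $[-]:X\to X/R$ which identifies related elements. Any map from~$X$ to
a set which identifies related elements factors uniquely
through~$[-]$~\cite[Section 6.10]{hottbook}.

\paragraph{The Grothendieck duality.}
Taking fibers is an equivalence from $\Sigma(B:\U).(B\to A)$ to $A\to\U$. Its
inverse sends~$F$ to the first projection
$\Sigma A.F\to A$~\cite[Theorem 4.8.3]{hottbook}.

\section{Covering types}
\label{coverings}

\subsection{The topological picture}
Let $B\to A$ be a pointed covering of topological spaces. Lifting a path from the
base point of~$A$ to a point~$x$, and taking the endpoint of the lift, produces a
point of the fiber over~$x$. The space~$B$ is path-connected exactly when every
point arises in this way, that is, when each fiber is a quotient of the
corresponding set of paths. In topology, one would still have to require that
these quotients vary continuously with~$x$. In type theory there is no such
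condition to impose, and the observation becomes a complete description of
coverings.

\subsection{Coverings as families of quotients}
For the rest of the paper, we fix a pointed type $A:\U$. As in~\cite{wmp}, there
is no need to suppose it connected.

\begin{definition}
  The type $\Covering(A)$ of \emph{pointed connected coverings} consists of the
  pointed connected types $B:\U$ equipped with a pointed map $p:B\to A$ whose
  fibers are sets. The type of \emph{quotients} of a type $X:\U$ is
  \[
    \Quot(X)\quad\defd\quad\Sigma(S:\Set).\Sigma(f:X\to S).\isSurj(f).
  \]
\end{definition}

\begin{lemma}
  \label{connected}
  Let $F:A\to\U$, and let $f_x:(\pt=x)\to F\,x$ be a family of maps indexed by
  $x:A$. Then $\Sigma A.F$ is connected if and only if every~$f_x$ is surjective.
\end{lemma}
\begin{proof}
  Let $u\defd f_\pt(\refl)$. By path induction, $f_x(\alpha)=\alpha_*u$.
  By~\eqref{P}, the fiber of~$f_x$ at~$v$ is therefore equivalent to
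  $(\pt,u)=(x,v)$. Both conditions say that this type is merely inhabited for
  all~$x$ and~$v$.
\end{proof}

\begin{proposition}
  \label{cov-quot}
  We have $\Covering(A)\simeq\Pi(x:A).\Quot(\pt=x)$.
\end{proposition}
\begin{proof}
  Given $p:B\to A$, a base point $b:B$ with a path $p\,b=\pt$ is an element of
  $\fib_p\pt$. With $F$ ranging over $A\to\Set$ and $f$ over
  $\Pi(x:A).((\pt=x)\to F\,x)$, we thus have
  \begin{align*}
    \Covering(A)
    &\simeq\Sigma F.\Sigma(u:F\,\pt).\isConn(\Sigma A.F)
      &&\text{by Grothendieck duality}\\
    &\simeq\Sigma F.\Sigma f.\isConn(\Sigma A.F)
      &&\text{by \eqref{J}, with $u=f_\pt(\refl)$}\\
    &\simeq\Sigma F.\Sigma f.\Pi(x:A).\isSurj(f_x)
      &&\text{by Lemma~\ref{connected}}\\
    &\simeq\Pi(x:A).\Quot(\pt=x)
      &&\text{by \eqref{D}, twice.}\qedhere
  \end{align*}
\end{proof}

\section{The Galois correspondence}
\label{galois}

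\subsection{From quotients to relations}
We write $\EqRel(X)$ for the type of equivalence relations $R:X\to X\to\Prop$.
The \emph{kernel relation} of a map~$f$ from~$X$ to a set is the equivalence
relation $(a,b)\mapsto(f\,a=f\,b)$.

\begin{proposition}
  \label{quot-rel}
  For any $X:\U$, taking kernel relations is an equivalence
  $\Quot(X)\simeq\EqRel(X)$, whose inverse sends~$R$ to $[-]:X\to X/R$.
\end{proposition}
\begin{proof}
  Let $R$ be an equivalence relation. We know that $R(a,b)$ implies $[a]=[b]$.
  For the converse, the map $R(a,-):X\to\Prop$ identifies related elements, by
  symmetry and transitivity, and so factors through $X/R$. Hence $[a]=[b]$
  implies $R(a,a)=R(a,b)$, and $R(a,b)$ follows by reflexivity. The kernel
  relation of $[-]$ is thus~$R$.

  Now let $f:X\to S$ be a surjection onto a set, with kernel relation~$R$. It
  factors as $f=g\circ[-]$ with $g:X/R\to S$. The map~$g$ is surjective since~$f$
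  is. Its injectivity is a proposition, so it can be checked on classes, where it
  holds because $g[a]=g[b]$ means $R(a,b)$. By univalence, $g$ gives a path
  $X/R=S$, and transport along it takes $[-]$ to $g\circ[-]=f$. The two quotients
  are thus equal by~\eqref{P}.
\end{proof}

\subsection{From relations to subgroups}
As in~\cite{mo}, the type $\Subgroup(G)$ consists of the groups~$K$ equipped with
an injective morphism $K\to G$. We first restate this definition in terms of
predicates.

\begin{lemma}
  \label{predicates}
  Sending a subgroup to the predicate ``$|\alpha|_0$ is in its image'' is an
  equivalence between $\Subgroup(\pi_1A)$ and the type of $H:\Omega A\to\Prop$
  such that, for all $\beta,\gamma:\Omega A$,
  \begin{equation}
    \label{sub}
    H(\refl)
    \qquad\text{and}\qquad
    H(\beta)\to H(\gamma)\to H(\gamma\cdot\beta^{-1}).
  \end{equation}
\end{lemma}
\begin{proof}
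  By Grothendieck duality, sets with an injection into a group~$G$ correspond to
  predicates $H:G\to\Prop$. There is at most one group structure on $\Sigma G.H$
  for which the projection is a morphism. There is one exactly when $H$
  contains~$1$ and is closed under inverses and products. Equivalently, $H$
  contains~$1$ and is closed under $(b,c)\mapsto cb^{-1}$, since $b^{-1}=1b^{-1}$
  and $cb=c(b^{-1})^{-1}$. Now take $G\defd\strunc{\Omega A}$. Since $\Prop$ is a
  set, predicates on~$G$ correspond to predicates on~$\Omega A$, and the closure
  condition, being a proposition, can be checked on classes of loops.
\end{proof}

From now on, we identify subgroups with such predicates. Equivalence relations
have an axiomatization of the same shape as~\eqref{sub}: they are the relations
satisfying, for all $a,b,c$,
\begin{equation}
  \label{rel}
  R(a,a)
  \qquad\text{and}\qquad
  R(a,b)\to R(a,c)\to R(b,c).
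\end{equation}
Indeed, taking $c\defd a$ gives symmetry, and for a symmetric relation the second
condition is equivalent to transitivity. The main point of the proof is that path
induction turns~\eqref{rel} into~\eqref{sub}.

\begin{proposition}
  \label{rel-sub}
  We have $\Pi(x:A).\EqRel(\pt=x)\simeq\Subgroup(\pi_1A)$. A family of
  relations~$R$ and the corresponding subgroup~$H$ satisfy
  \begin{equation}
    \label{coset}
    R_x(\alpha,\beta)\quad=\quad H(\beta\cdot\alpha^{-1}).
  \end{equation}
\end{proposition}
\begin{proof}
  By~\eqref{J}, sending $R$ to $H\defd R_\pt(\refl,-)$ is an equivalence
  \[
    \Pi(x:A).\bigl((\pt=x)\to(\pt=x)\to\Prop\bigr)
    \quad\simeq\quad
    (\Omega A\to\Prop),
  \]
  and~\eqref{coset} holds by path induction on~$\alpha$. By~\eqref{rel}, all
  the~$R_x$ are equivalence relations if and only if, for all $x:A$ and
  $\alpha,\beta,\gamma:\pt=x$,
  \[
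    R_x(\alpha,\alpha)
    \qquad\text{and}\qquad
    R_x(\alpha,\beta)\to R_x(\alpha,\gamma)\to R_x(\beta,\gamma).
  \]
  By path induction on~$\alpha$, this holds if and only if, for all
  $\beta,\gamma:\Omega A$,
  \[
    H(\refl)
    \qquad\text{and}\qquad
    H(\beta)\to H(\gamma)\to R_\pt(\beta,\gamma),
  \]
  which is~\eqref{sub} by~\eqref{coset}. These conditions are propositions, so
  the equivalence restricts to the subtypes they define. The subtypes are
  $\Pi(x:A).\EqRel(\pt=x)$, by~\eqref{D}, and $\Subgroup(\pi_1A)$, by
  Lemma~\ref{predicates}.
\end{proof}

\subsection{The classification}

\begin{theorem}
  \label{main}
  For every pointed type~$A$, we have an equivalence
  \[
    \Subgroup(\pi_1A)\quad\simeq\quad\Covering(A).
  \]
\end{theorem}
\begin{proof}
  Compose Proposition~\ref{cov-quot}, Proposition~\ref{quot-rel} applied to
  $\pt=x$ for each $x:A$, and Proposition~\ref{rel-sub}.
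\end{proof}

\noindent
Unfolding this composite shows that both directions are the expected ones.

\begin{proposition}
  \label{explicit}
  The covering associated to a subgroup~$H$ is the projection
  $\Sigma A.F_H\to A$, pointed by $(\pt,[\refl])$, where $F_H\,x$ is the quotient
  of $\pt=x$ by the relation $H(\beta\cdot\alpha^{-1})$. The subgroup associated
  to a covering $p:B\to A$ is $\pi_1p:\pi_1B\to\pi_1A$.
\end{proposition}
\begin{proof}
  The first claim is read off from~\eqref{coset} and
  Propositions~\ref{quot-rel} and~\ref{cov-quot}. For the second, by Grothendieck
  duality we can suppose that $p$ is a projection $\Sigma A.F\to A$, pointed by
  $(\pt,u)$ and $\refl$. The three equivalences send it successively to the maps
  $\alpha\mapsto\alpha_*u$, to the relations $\alpha_*u=\beta_*u$, and to the
  predicate $H(\beta)\defd(u=\beta_*u)$. By~\eqref{P}, the map
  $\Omega B\to\Omega A$ induced by~$p$ is the inclusion of the subtype defined
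  by~$H$. The image of $\pi_1p$ is therefore~$H$. Moreover, two loops of~$B$
  whose images are merely equal are themselves merely equal, so that $\pi_1p$ is
  injective.
\end{proof}

\begin{remark}
  The equivalence of~\cite{mo} also sends $p$ to $\pi_1p$, so it coincides with
  ours. It is instructive to see what became of the steps of the traditional
  proof. The connectedness of $\Sigma A.F_H$ is the surjectivity of~$[-]$. The
  fact that its subgroup is~$H$ is the first half of the proof of
  Proposition~\ref{quot-rel}. The fact that a covering is determined by its
  subgroup, usually deduced from the lifting theorems, is the second half.
\end{remark}

\begin{example}
  The fiber $F_H\,\pt$ is the set of right cosets of~$H$, and transport is given
  by $\beta_*[\alpha]=[\alpha\cdot\beta]$, by path induction on~$\beta$. For the
  subgroup $n\mathbb Z$ of the fundamental group of the circle, the fiber is thus
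  $\mathbb Z/n\mathbb Z$, on which the generating loop acts by adding~$1$. For
  any~$A$, the trivial subgroup gives the universal covering
  $x\mapsto\strunc{\pt=x}$, and the whole group gives the connected component of
  the base point, $x\mapsto\ptrunc{\pt=x}$.
\end{example}

\section{Applications}
\label{applications}
The same description of coverings accounts for the maps between them. The two
results below are known, see~\cite{wmp,constantin}, and played no role in the
proof of Theorem~\ref{main}.

\subsection{The order on coverings}
We regard a pointed covering, connected or not, as a family $F:A\to\Set$ with an
element $u:F\,\pt$. Its \emph{stabilizer} is the predicate
$\beta\mapsto(u=\beta_*u)$ on $\Omega A$. In the connected case, we have seen
that this is the associated subgroup. A \emph{morphism} $(F,u)\to(F',u')$ is a
family of maps $g_x:F\,x\to F'\,x$ such that $g_\pt(u)=u'$.

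\begin{proposition}
  \label{order}
  Let $(F,u)$ and $(F',u')$ be pointed coverings with stabilizers $H$ and~$H'$,
  the first covering being connected. The type of morphisms $(F,u)\to(F',u')$ is
  equivalent to the proposition $H\subseteq H'$. In particular,
  Theorem~\ref{main} is an isomorphism of posets.
\end{proposition}
\begin{proof}
  By Theorem~\ref{main} and Proposition~\ref{explicit}, we can suppose that
  $(F,u)$ is $(F_H,[\refl])$. By~\eqref{J}, the condition $g_\pt[\refl]=u'$ is
  equivalent to $g_x[\alpha]=\alpha_*u'$ for all $x$ and~$\alpha$. By~\eqref{D},
  a morphism is thus a factorization of $\alpha\mapsto\alpha_*u'$ through the
  quotient $F_H\,x$, for each~$x$. Such factorizations are unique, and they exist
  exactly when $H(\beta\cdot\alpha^{-1})$ implies $\alpha_*u'=\beta_*u'$ for all
  $x$, $\alpha$ and~$\beta$. By path induction on~$\alpha$, this says that
  $H\subseteq H'$.
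\end{proof}

\subsection{The lifting criterion}

\begin{corollary}
  Let $(F,u)$ be a pointed covering of~$A$ with stabilizer~$H$, and let
  $h:Y\to A$ be a pointed map with $Y$ connected. The type of pointed lifts
  of~$h$ to $\Sigma A.F$ is equivalent to the proposition that the image of
  $\pi_1h$ is contained in~$H$.
\end{corollary}
\begin{proof}
  By path induction, we can suppose that the base point of~$A$ is $h\,\pt$ and
  that $h$ is pointed by~$\refl$. A pointed lift is then a section
  $s:\Pi(y:Y).F(h\,y)$ with $s\,\pt=u$, that is, a morphism of pointed coverings
  of~$Y$ from the constant family~$1$ to $(F\circ h,u)$. The source is connected
  and its stabilizer contains every loop. The stabilizer of the target is the
  preimage of~$H$, because transport in $F\circ h$ along a path is transport
  in~$F$ along its image~\cite[Lemma 2.3.10]{hottbook}. We conclude by
  Proposition~\ref{order}.
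\end{proof}

\section{Future work}
\label{future}
We have reduced the Galois correspondence to the bijection between quotients and
equivalence relations. The proof has not been checked in a proof assistant, which
would be a natural next step. Also, the proof of Proposition~\ref{cov-quot} never
uses the fact that the fibers are sets: it equally identifies pointed connected
coverings whose fibers are $n$-types with families of surjections from $\pt=x$
onto $n$-types. It would be interesting to know whether higher analogues of
Proposition~\ref{quot-rel} lead to similarly direct proofs, within type theory,
of the classifications in~\cite{constantin}.

\end{document}
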